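# Menger remainders of topological groups may all be σ-compact

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that it is consistent with ZFC that every Menger remainder of a topological group is σ-compact. Bella, Tokgöz and Zdomskyy had proved this for remainders whose square is Menger. In our model the Baire category theorem holds for Menger sets in compact spaces, and no filter on ω has a Menger coideal. We also prove in ZFC that a group with a Menger non-σ-compact remainder exists if and only if some filter has a Menger coideal, and that such a remainder with Menger square exists if and only if there is a Menger ultrafilter.

## 1. Introduction

All spaces are Tychonoff. A *remainder* of $X$ is a space $bX\setminus X$, where $bX$ is a compactification of $X$. A space is *Menger* if for every sequence $(\mathcal U_n)$ of open covers there are finite $\mathcal V_n\subseteq\mathcal U_n$ such that $\bigcup_n\mathcal V_n$ is a cover.

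We identify $\mathcal P(\omega)$ with the Cantor set. Filters on $\omega$ are proper and contain all cofinite sets. For $\mathcal S\subseteq\mathcal P(\omega)$ put
$$\mathcal S^+=\{y\subseteq\omega: y\cap A\ne\emptyset\text{ for all }A\in\mathcal S\}.$$

### Previous results

Bella, Tokgöz and Zdomskyy [BTZ, Theorems 1.3, 1.4, 1.6] proved the following.

* Every Hurewicz remainder of a topological group is σ-compact.
* Some group has a non-σ-compact remainder with **all finite powers** Menger if and only if there is a Scheepers (equivalently, Menger) ultrafilter. Such ultrafilters exist if $\mathfrak d=\mathfrak c$ [Ca, CRZ].
* It is consistent that every remainder of a group whose **square** is Menger is σ-compact.

They asked whether ZFC proves that some group has a Menger non-σ-compact remainder [BTZ, Question 1.7].

Any filter $\mathcal F$ with $\mathcal F^+$ Menger gives such a group. Bella and Hernández-Gutiérrez [BH] showed that it also gives a non-discrete space $X$ for which $C_p(X)$ has a Menger remainder. They asked whether such filters exist in ZFC [BH, §4]. Krupski [Kr, §4] characterized them combinatorially as the *strong P-filters*.

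Molica Bisci, Repovš and Zdomskyy [MRZ] showed that, if $\mathfrak r=\mathfrak d=\mathfrak c$, a Menger remainder of a group can have a non-Menger square. They also proved that consistently there is no filter for which **both** $\mathcal F$ and $\mathcal F^+$ are Menger. They record both of the above questions as open.

### New results

We answer both questions negatively.

**Theorem A.** *If ZFC is consistent, then so is ZFC together with $\mathfrak d=\aleph_1$, $\mathfrak c=\aleph_2$ and the following statements.*

1. *If $\mathcal F$ is a non-meager P-filter, then there is no Menger set $Y$ with $\mathcal F\subseteq Y\subseteq\mathcal F^+$.*
2. *In every compact Hausdorff space, a countable union of Menger subspaces with empty interior has empty interior.*
3. *Every Menger remainder of a topological group is σ-compact.*

We also determine exactly when counterexamples to (3) exist. Part (a) below is the Menger analogue of [BTZ, Theorem 1.4], whose absence is noted in that paper. Part (b) weakens the hypothesis "all finite powers" in that theorem to "the square".

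**Theorem B (ZFC).**

(a) *Some topological group has a Menger non-σ-compact remainder if and only if there is a filter $\mathcal F$ with $\mathcal F^+$ Menger.*

(b) *Some topological group has a non-σ-compact remainder with Menger square if and only if there is a Menger ultrafilter.*

Further consequences are listed in Section 7.

The proof of Theorem A follows the general plan of Shelah's model without P-points [Sh, VI.4], which is also the plan of [BTZ]. Those proofs use variants of Grigorieff forcing. The new ingredient here is a forcing whose conditions are large in the sense of measure. It produces an obstruction to the Menger property that survives all further Cohen preserving extensions.

## 2. Preliminaries

### Menger spaces and groups

We use the following standard facts. The Menger property is preserved by closed subspaces, continuous images, perfect preimages, countable unions, and products with σ-compact spaces. In particular, the preimage of a Menger set under a continuous map between compact spaces is Menger. A Menger subset of $\omega^\omega$ is not dominating, so $[\omega]^\omega\cong\omega^\omega$ is not Menger.

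Every remainder of $X$ is a perfect image of $\beta X\setminus X$. Hence whether a remainder is σ-compact, is Menger, or has Menger square does not depend on the compactification. The remainders of $X$ are σ-compact exactly when $X$ is Čech-complete.

**Fact 2.1.** *Let $G$ be a topological group with a Lindelöf remainder, and let $H$ be its Raikov completion. Then $H$ is Čech-complete. Moreover, there is a compact subgroup $N\subseteq G$ such that the left coset space $H/N$ is completely metrizable and the quotient map $H\to H/N$ is perfect.*

Indeed, by the Henriksen–Isbell theorem [HI], $G$ is feathered. So it has a compact subgroup $N$ of countable character, and $H$ is Čech-complete [AT, 4.3.10, 4.3.11, 4.3.16]. Since $G$ is dense in $H$, the subgroup $N$ has countable character in $H$, and therefore $H/N$ is metrizable [AT, §4.3]. The quotient map is perfect [AT, 1.5.7], so $H/N$ is completely metrizable [En, 3.9.10, 4.3.26].

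### Semifilters

A *semifilter* is a nonempty family $\mathcal S$ of infinite subsets of $\omega$ such that $A\in\mathcal S$ and $A\subseteq^*B$ imply $B\in\mathcal S$. For a semifilter, $\mathcal S^+=\{y:\omega\setminus y\notin\mathcal S\}$ is homeomorphic to $\mathcal P(\omega)\setminus\mathcal S$. We call $\mathcal S$ *co-Menger* if these spaces are Menger.

A set *skips* a partition of $\omega$ into finite intervals if it is disjoint from infinitely many of the intervals. A filter is non-meager if and only if every interval partition is skipped by one of its members [Ta, Théorème 21]. A filter $\mathcal F$ is a *P-filter* if for any countably many of its members, some member of $\mathcal F$ is almost contained in all of them.

An *unbounded tower* is a $\subseteq^*$-decreasing sequence $(B_\xi)_{\xi<\omega_1}$ of infinite sets such that every interval partition is skipped by some $B_\xi$. It generates the non-meager P-filter $\{A:\exists\xi\ B_\xi\subseteq^*A\}$.

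**Lemma 2.2.** *Let $\mathcal S$ be a non-meager P-filter or a co-Menger semifilter.*

(a) *For every $\subseteq^*$-decreasing sequence $(A_n)_{n<\omega}$ in $\mathcal S$ and every interval partition $(I_i)_{i<\omega}$, some $B\in\mathcal S$ skips the partition and is almost contained in every $A_n$.*

(b) *If $\mathfrak d=\aleph_1$, then $\mathcal S$ contains an unbounded tower.*

*Proof.* (a) This is clear for non-meager P-filters. Let $\mathcal S$ be co-Menger. After finite modifications we may assume $A_0\supseteq A_1\supseteq\cdots$. For each $n$, the sets
$$U_{n,i}=\{x:A_n\cap i\not\subseteq x\},\qquad i<\omega,$$
form an increasing open cover of $\mathcal P(\omega)\setminus\mathcal S$. Choose $i_n$ such that the sets $U_{n,i_n}$ cover this space. The set $A=\bigcup_n(A_n\cap i_n)$ lies in none of them, so $A\in\mathcal S$. Also $A\subseteq^*A_n$ for all $n$.

The continuous map $x\mapsto A\setminus\bigcup_{i\in x}I_i$ sends all finite sets into $\mathcal S$. The preimage of $\mathcal P(\omega)\setminus\mathcal S$ is Menger, so it is not all of $[\omega]^\omega$. Thus some infinite $x$ is sent into $\mathcal S$, and its image is the required $B$.

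(b) There are interval partitions $\Pi_\xi$, $\xi<\omega_1$, such that for every interval partition $\Pi$ there is $\xi$ for which almost every interval of $\Pi_\xi$ contains an interval of $\Pi$ [Bl, Theorem 2.10]. Using (a), recursively choose $B_\xi\in\mathcal S$ that skips $\Pi_\xi$ and is almost contained in all earlier terms. ∎

Part (a) includes the known fact [BH, §4] that a filter with $\mathcal F^+$ Menger is a non-meager P-filter. The next lemma is the usual P-filter game argument.

**Lemma 2.3.** *Let $\mathcal F$ be a non-meager P-filter. Suppose $B_s\in\mathcal F$ is given for each nonempty finite strictly increasing sequence $s$ of natural numbers. Then there are $B\in\mathcal F$ and $l_0<l_1<\cdots$ such that $B\setminus l_k\subseteq B_{(l_0,\dots,l_k)}$ for all $k$.*

*Proof.* Take $A\in\mathcal F$ almost contained in every $B_s$. Choose $0=n_0<n_1<\cdots$ such that $A\setminus n_{i+1}\subseteq B_s$ whenever all terms of $s$ are at most $n_i$. There are $B\subseteq A$ in $\mathcal F$ and $i_0<i_1<\cdots$ such that $B$ misses each interval $[n_{i_k},n_{i_k+1})$. Put $l_k=n_{i_k}$. Then $B\setminus l_k\subseteq A\setminus n_{i_k+1}\subseteq B_{(l_0,\dots,l_k)}$. ∎

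### Cohen preservation

A forcing extension $W$ of $V$ is *Cohen preserving* if every dense open subset of $2^{<\omega}$ in $W$ contains a dense subset of $2^{<\omega}$ that belongs to $V$. A forcing notion is Cohen preserving if all its generic extensions are.

**Fact 2.4** (Shelah [Sh, Conclusion VI.2.15D]; see also [Sc, §5] and [Sw, Theorem 2.9]). *A countable support iteration of proper Cohen preserving forcings is proper and Cohen preserving.*

Let $\lambda$ be the usual product measure on $2^\omega$. A *null tree* is a set $T\subseteq2^{<\omega}$, closed under initial segments, such that $\lambda\{z:z|m\in T\}\to0$ as $m\to\infty$. Equivalently, the set of branches of $T$ is null.

**Lemma 2.5.** *Let $W$ be a Cohen preserving extension of $V$.*

(a) *Every $f\in\omega^\omega\cap W$ is pointwise bounded by a strictly increasing function in $V$.*

(b) *Every $z\in2^\omega\cap W$ is a branch of a null tree in $V$.*

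*Proof.* For any sequence $(D_n)\in W$ of dense open subsets of $2^{<\omega}$ there is a sequence $(s_n)\in V$ with $s_n\in D_n$ for all $n$. To see this, take a dense set $E\in V$ contained in the dense open set $\{0^n1s:n<\omega,\ s\in D_n\}$. Then choose, in $V$, strings $s_n$ with $0^n1s_n\in E$.

For (a), apply this to $D_n=\{s:|s|\ge f(n)\}$.

For (b), let $D_n$ consist of the strings $s$ that agree with $z$ on $[k,2k)$ for some $k$ with $n<k\le|s|/2$. Take $(s_n)\in V$ as above and put
$$C_n=\{y\in2^\omega: y\text{ agrees with }s_n\text{ on }[k,2k)\text{ for some }k\text{ with }n<k\le|s_n|/2\}.$$
Each $C_n$ is clopen, contains $z$, and has measure at most $2^{-n}$. Let $T$ be the set of strings that have an extension in each $C_n$. Then $T\in V$ and $z$ is a branch of $T$. All branches of $T$ lie in $\bigcap_nC_n$, so $T$ is a null tree. ∎

## 3. The forcing

Fix a non-meager P-filter $\mathcal F$. Consider arrays $p=(p(n,m))_{n\le m<\omega}$ in which each $p(n,m)$ is a nonempty subset of $\{0,1\}^m$. We call $n$ the *row* and $m$ the *level* of an entry. For $A\subseteq\omega$ put
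$$E_n(p,A)=\{z\in2^\omega: z|m\notin p(n,m)\text{ for some }m\in A\setminus n\}.$$
A set $B\in\mathcal F$ is a *witness* for $p$ if
$$\lim_{l\to\infty}\lambda\big(E_n(p,B\setminus l)\big)=0\quad\text{for every }n.$$
Equivalently, for every $n$, almost every $z$ satisfies $z|m\in p(n,m)$ for all but finitely many $m\in B$.

**Definition.** $\mathbb Q(\mathcal F)$ is the set of arrays that have a witness. We put $q\le p$ if $q(n,m)\subseteq p(n,m)$ for all $n\le m$.

This forcing has size at most $\mathfrak c$. We shall use the following observation repeatedly.

> $(*)$ If finitely many entries **in each row** of a condition are replaced by other nonempty sets, the result is a condition with the same witnesses.

In particular, each entry is a singleton on a dense set of conditions. So a generic filter determines strings $t(n,m)\in\{0,1\}^m$, and every condition $p$ forces $t(n,m)\in p(n,m)$.

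Write $q\le_lp$ if $q\le p$ and the two arrays agree at all levels below $l$. Let
$$\operatorname{pos}(p,l)=\prod_{n\le m<l}p(n,m).$$
This is a finite nonempty set. For $\sigma\in\operatorname{pos}(p,l)$, let $p^\sigma$ be obtained from $p$ by replacing $p(n,m)$ with $\{\sigma(n,m)\}$ for $n\le m<l$. The conditions $p^\sigma$ form a predense set below $p$: if $q\le p$ and $\sigma\in\operatorname{pos}(q,l)$, then $q^\sigma$ extends both $q$ and $p^\sigma$.

**Lemma 3.1 (fusion).** *Let $p\in R\subseteq\mathbb Q(\mathcal F)$. Suppose that the maps $\Phi_k:R\times\omega\to R$, $k<\omega$, satisfy $\Phi_k(r,l)\le_lr$. Then there are $l_0<l_1<\cdots$ such that the sequence*
$$p_0=p,\qquad p_{k+1}=\Phi_k(p_k,l_k)$$
*has a lower bound in $\mathbb Q(\mathcal F)$.*

*Proof.* For each strictly increasing sequence $s=(l_0,\dots,l_k)$, let $p_s$ be the condition obtained after $k+1$ steps of this recursion. By taking a tail of a witness for $p_s$, choose $B_s\in\mathcal F$ with
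$$\lambda\big(E_n(p_s,B_s)\big)\le2^{-k}\quad\text{for all }n\le k.$$
Let $B$ and $(l_k)$ be given by Lemma 2.3, and let $(p_k)$ be the resulting sequence of conditions.

Each entry of $p_k$ is eventually constant in $k$. Let $q$ be the array of eventual values. Its entries are contained in those of every $p_k$, and it agrees with $p_{k+1}=p_{(l_0,\dots,l_k)}$ at all levels below $l_{k+1}$. Hence for $j\ge n$,
$$E_n(q,B\setminus l_j)=\bigcup_{k\ge j}E_n\big(p_{k+1},B\cap[l_k,l_{k+1})\big)\subseteq\bigcup_{k\ge j}E_n\big(p_{k+1},B_{(l_0,\dots,l_k)}\big).$$
The last set has measure at most $2^{1-j}$. So $B$ is a witness for $q$. ∎

**Proposition 3.2.** *$\mathbb Q(\mathcal F)$ is proper and Cohen preserving.*

*Proof.* Both parts use the following construction. Given a condition $r$ and $l<\omega$, list $\operatorname{pos}(r,l)$ as $\sigma_0,\dots,\sigma_{N-1}$ and put $r_0=r$. Given $r_i\le_lr$, choose some $u_i\le r_i^{\sigma_i}$. Let $r_{i+1}$ agree with $r$ at levels below $l$ and with $u_i$ elsewhere. By $(*)$ this is a condition. Moreover $r_{i+1}\le_lr_i$ and $r_{i+1}^{\sigma_i}=u_i$. The final condition $r'=r_N$ satisfies
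$$r'\le_lr\qquad\text{and}\qquad(r')^{\sigma_i}\le u_i\ \text{ for all }i<N.$$

*Properness.* Let $M$ be a countable elementary submodel of a large $H(\theta)$ with $\mathcal F\in M$. Let $p\in R=\mathbb Q(\mathcal F)\cap M$, and list the dense open subsets of $\mathbb Q(\mathcal F)$ that belong to $M$ as $(D_k)$.

For $r\in R$ and $k,l<\omega$, run the construction inside $M$, choosing each $u_i$ in $D_k$. Let $\Phi_k(r,l)=r'$. Take $(l_k)$, $(p_k)$ and a lower bound $q$ from Lemma 3.1. For each $k$, the set $\{p_{k+1}^\sigma:\sigma\in\operatorname{pos}(p_{k+1},l_k)\}$ is contained in $D_k\cap M$ and is predense below $q$. So $q\le p$ is $M$-generic.

*Cohen preservation.* Suppose $p$ forces that $\dot D$ is dense open in $2^{<\omega}$. List $2^{<\omega}$ as $(s_k)$, and let $R=\{r:r\le p\}$.

For $r\in R$ and $k,l<\omega$, run the construction, choosing along with the $u_i$ strings $s_k=v_0\subseteq v_1\subseteq\dots\subseteq v_N$ such that $u_i\Vdash v_{i+1}\in\dot D$. Since $\dot D$ is forced to be open, every $(r')^{\sigma_i}$ forces $v_N\in\dot D$. Hence so does $r'$. Let $\Phi_k(r,l)=r'$.

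If $q$ is a lower bound from Lemma 3.1, then the ground model set $\{v:q\Vdash v\in\dot D\}$ contains an extension of every $s_k$. It is therefore dense, and $q$ forces it to be contained in $\dot D$. ∎

The next proposition is the key step.

**Proposition 3.3.** *Let $\mathcal F$ be a non-meager P-filter in $V$, and let $\mathbf G$ be $\mathbb Q(\mathcal F)$-generic over $V$. Let $W$ be a forcing extension of $V[\mathbf G]$ that is Cohen preserving over $V$. Then in $W$ there is no Menger set $Y$ with $\mathcal F\subseteq Y\subseteq\mathcal F^+$, where $\mathcal F^+$ is computed in $W$.*

*Proof.* Call $x\subseteq\omega\setminus n$ an *$n$-chain* if the generic strings $t(n,m)$, $m\in x$, are pairwise comparable.

**Claim 1.** *Every $n$-chain $x\in W$ is disjoint from some member of $\mathcal F$.*

Choose $z\in2^\omega\cap W$ extending $t(n,m)$ for all $m\in x$. By Lemma 2.5(b), $z$ is a branch of a null tree $T\in V$. Thus $t(n,m)\in T$ for all $m\in x$. It therefore suffices to show, in $V$, that the following set is dense:
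$$\{q:\text{for some }B\in\mathcal F\text{ with }\min B\ge n,\ \ q(n,m)\cap T=\emptyset\text{ for all }m\in B\}.$$

Let $p$ have witness $B$. Then $|p(n,m)|/2^m\to1$ as $m\to\infty$ in $B$, whereas $|T\cap\{0,1\}^m|/2^m\to0$. After removing finitely many elements of $B$, we may assume that $\min B\ge n$ and that $p(n,m)\setminus T\ne\emptyset$ for all $m\in B$. Put $q(n,m)=p(n,m)\setminus T$ for $m\in B$, and leave all other entries unchanged. Since $T$ is closed under initial segments,
$$E_n(q,B\setminus l)\subseteq E_n(p,B\setminus l)\cup\{y\in2^\omega:y|l\in T\}.$$
The measure of the right side tends to $0$, and the other rows are unchanged. So $B$ is a witness for $q$. This proves Claim 1.

**Claim 2.** *For every strictly increasing $g\in\omega^\omega\cap V$ there is $B\in\mathcal F$ such that, for every $j$, the set $B\cap[j,g(j))$ is an $n$-chain for some $n\le j$.*

We again argue by density in $V$. Let $p$ have witness $B$. For each $n$ choose $z_n\in2^\omega$ such that $z_n|m\in p(n,m)$ for all but finitely many $m\in B$. Then choose $a_0<a_1<\cdots$ such that
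$$z_n|m\in p(n,m)\quad\text{for all }m\in B\setminus a_n.$$
Note that $a_n\ge n$. Replace $B$ by $B\setminus a_0$, and define
$$q(n,m)=\begin{cases}\{z_n|m\}&\text{if }m\in B\cap[a_n,g(a_{n+1})),\\ p(n,m)&\text{otherwise.}\end{cases}$$
Only finitely many entries in each row have changed. So $q$ is a condition by $(*)$, and $q\le p$.

Given $j$, let $n$ be least with $j<a_{n+1}$. Then $n\le j$ and
$$B\cap[j,g(j))\subseteq B\cap[a_n,g(a_{n+1})).$$
The condition $q$ forces the right side to be an $n$-chain. This proves Claim 2.

Now work in $W$. For $i,j<\omega$ put
$$U_{j,i}=\{y\subseteq\omega:\text{there is no }n\le j\text{ for which }y\cap[j,i)\text{ is an }n\text{-chain}\}.$$
These sets are clopen and increase with $i$.

For each $j$, the sets $U_{j,i}$ cover $\mathcal F^+$. Indeed, suppose that $y$ lies in none of them. Then a single $n\le j$ works for infinitely many $i$, so $y\setminus j$ is an $n$-chain. By Claim 1 it is disjoint from some $B\in\mathcal F$. Then $y$ is disjoint from $B\setminus j\in\mathcal F$, so $y\notin\mathcal F^+$.

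Let $Y\subseteq\mathcal F^+$ be Menger. There is $g\in\omega^\omega$ with $Y\subseteq\bigcup_jU_{j,g(j)}$. By Lemma 2.5(a) we may take $g$ strictly increasing and in $V$. Claim 2 gives $B\in\mathcal F$ that lies in no $U_{j,g(j)}$. Hence $\mathcal F\not\subseteq Y$. ∎

## 4. The model

Start with a model $V$ of GCH. We build a countable support iteration $(\mathbb P_\alpha,\dot{\mathbb Q}_\alpha)_{\alpha<\omega_2}$ of proper forcings, each of size at most the continuum. Write $V_\alpha$ for the intermediate extensions and $W$ for the final one.

We use the standard facts about such iterations [Sh, III.4; Ab, §2]. Each $\mathbb P_\alpha$ with $\alpha<\omega_2$ has a dense subset of size at most $\aleph_1$ and preserves GCH. The whole iteration is proper, has the $\aleph_2$-chain condition, and forces $\mathfrak c\le\aleph_2$. Every $\omega_1$-sequence of reals in $W$ belongs to some $V_\alpha$ with $\alpha<\omega_2$.

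By the usual bookkeeping, we can therefore arrange that every $\omega_1$-sequence of subsets of $\omega$ in $W$ is considered at some stage $\alpha$ such that it belongs to $V_\alpha$. If the sequence considered at stage $\alpha$ is an unbounded tower in $V_\alpha$, let $\mathcal F_\alpha$ be the filter it generates there, and put $\mathbb Q_\alpha=\mathbb Q(\mathcal F_\alpha)$. Otherwise let $\mathbb Q_\alpha$ be trivial.

By Proposition 3.2 and Fact 2.4, $W$ is Cohen preserving over $V$. It is then also Cohen preserving over every $V_\alpha$, since $V\subseteq V_\alpha$. By Lemma 2.5(a), $\mathfrak d=\aleph_1$ in $W$.

**Statement (1) holds in $W$.** Suppose that $\mathcal F\subseteq Y\subseteq\mathcal F^+$, where $\mathcal F$ is a non-meager P-filter and $Y$ is Menger. By Lemma 2.2(b), $\mathcal F$ contains an unbounded tower. This tower is considered at some stage $\alpha$. It is an unbounded tower in $V_\alpha$ too, because every interval partition in $V_\alpha$ belongs to $W$. So we forced with $\mathbb Q(\mathcal F_\alpha)$ at that stage. In $W$ we have
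$$\mathcal F_\alpha\subseteq\mathcal F\subseteq Y\subseteq\mathcal F^+\subseteq\mathcal F_\alpha^+.$$
This contradicts Proposition 3.3, applied with ground model $V_\alpha$.

Finally, $\mathfrak c=\aleph_2$ in $W$. Otherwise $\mathfrak d=\mathfrak c$, and there is a Menger ultrafilter $\mathcal U$ [Ca, CRZ]. Since $\mathcal U=\mathcal U^+$, it is a non-meager P-filter by Lemma 2.2(a), which contradicts (1).

## 5. A Baire category theorem for Menger sets

We complete the proof of Theorem A by deriving (2) and (3). Throughout this section we assume only $\mathfrak d=\aleph_1$ and statement (1).

**Lemma 5.1.** *Every co-Menger semifilter $\mathcal S$ contains infinitely many pairwise disjoint sets.*

*Proof.* By Lemma 2.2(b), $\mathcal S$ contains a non-meager P-filter $\mathcal F$. If any two members of $\mathcal S$ intersected, we would have
$$\mathcal F\subseteq\mathcal S\subseteq\mathcal S^+\subseteq\mathcal F^+$$
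with $\mathcal S^+$ Menger, contrary to (1). So every co-Menger semifilter has two disjoint members.

For $A\in\mathcal S$, the family $\mathcal S\cap\mathcal P(A)$ is a semifilter on $A$. It is co-Menger, because $\mathcal P(A)\setminus\mathcal S$ is closed in $\mathcal P(\omega)\setminus\mathcal S$. Thus every member of $\mathcal S$ contains two disjoint members of $\mathcal S$. Repeated splitting gives the result. ∎

**Proof of (2).** Suppose that $K$ is compact Hausdorff, that the sets $M_n\subseteq K$ are Menger with empty interior, and that $\bigcup_nM_n$ has nonempty interior. Choose a nonempty open $U$ with $\overline U\subseteq\bigcup_nM_n$. Replacing $K$ by $\overline U$ and $M_n$ by $M_n\cap\overline U$, we may assume that $K=\bigcup_nM_n\ne\emptyset$.

*Reduction to metrizable $K$.* For each $x\in K\setminus M_n$ there is a continuous $f:K\to[0,1]$ that vanishes at $x$ and is positive on $M_n$. Indeed, the Lindelöf set $M_n$ is covered by countably many cozero sets that miss $x$, and their union is a cozero set.

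Since each $K\setminus M_n$ is dense, closing off in $\omega$ steps gives a nonempty countable family $\mathcal E$ of continuous functions $K\to[0,1]$ with the following property. Whenever $n<\omega$ and $O\neq\emptyset$ is a finite intersection of sets $f^{-1}(J)$, with $f\in\mathcal E$ and $J$ a rational open interval, some member of $\mathcal E$ is positive on $M_n$ and vanishes at a point of $O$.

Let $e:K\to[0,1]^{\mathcal E}$ be the diagonal map. The compact metrizable space $e(K)$ is the union of the Menger sets $e(M_n)$. By the choice of $\mathcal E$, each of them has empty interior in $e(K)$. So we may assume that $K$ is a compact metric space.

*The metric case.* Let $C=\prod_{m<\omega}\{0,\dots,m\}$. We define points $x_s\in K$ for the finite initial segments $s$ of members of $C$. Choose $x_\emptyset$ arbitrarily. For $n\le|s|$, put $x_{s^\frown n}=x_s$ if $x_s\notin M_n$. Otherwise choose $x_{s^\frown n}\notin M_n$ at distance less than $2^{-|s|}$ from $x_s$.

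Then $\varphi(c)=\lim_mx_{c|m}$ defines a continuous map $\varphi:C\to K$. If $c$ is eventually equal to $n$, then $(x_{c|m})_m$ is eventually constant with value outside $M_n$, so $\varphi(c)\notin M_n$.

Let $\mathcal S$ consist of those $a\subseteq\omega$ such that, for all $n<\omega$ and $c\in C$,
$$c(m)=n\text{ for all but finitely many }m\in a\quad\Longrightarrow\quad\varphi(c)\notin M_n.$$
We have just seen that $\omega\in\mathcal S$. The family $\mathcal S$ is closed under almost supersets. It contains no finite set, since $\varphi(C)$ meets some $M_n$. So $\mathcal S$ is a semifilter.

The complement of $\mathcal S$ is the union, over $n,k<\omega$, of the projections to $\mathcal P(\omega)$ of the sets
$$\{(c,a)\in\varphi^{-1}(M_n)\times\mathcal P(\omega):c(m)=n\text{ for all }m\in a\setminus k\}.$$
Each of these is closed in the Menger space $\varphi^{-1}(M_n)\times\mathcal P(\omega)$. Hence $\mathcal S$ is co-Menger.

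By Lemma 5.1 there are pairwise disjoint $a_n\in\mathcal S$, $n<\omega$. Choose $c\in C$ with $c(m)=n$ whenever $m\in a_n\setminus n$. Then $\varphi(c)$ lies in no $M_n$, a contradiction. ∎

**Proof of (3).** We use the coset argument of [BTZ]. Let $G$ have a Menger remainder, and let $H$ be its Raikov completion. Suppose that $h\in H\setminus G$. Then $G$ and $hG$ are disjoint dense subspaces of $\beta H$, both homeomorphic to $G$. So
$$\beta H=(\beta H\setminus G)\cup(\beta H\setminus hG)$$
is a union of two Menger sets with empty interior, contrary to (2). Thus $G=H$, which is Čech-complete by Fact 2.1. Its remainders are therefore σ-compact. ∎

This completes the proof of Theorem A.

## 6. From groups to filters in ZFC

The reduction in [BTZ, Lemma 3.1] produces a semifilter from a group. We obtain a filter by evaluating infinite words in the completion of the group.

**Proposition 6.1.** *Let $G$ be a topological group with a Lindelöf non-σ-compact remainder. Then there are a remainder $R$ of $G$, a σ-compact space $L$, and a filter $\mathcal F$ on $\omega$ such that $\mathcal F^+$ is a continuous image of a closed subspace of $R\times L$.*

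*Proof.* Take $H$ and $N$ from Fact 2.1. Let $\pi:H\to H/N$ be the quotient map, and let $d$ be a compatible complete metric on $H/N$. Since $N\subseteq G$, we have $\pi^{-1}(\pi(G))=G$. Since $G$ is not Čech-complete, there is $h\in H\setminus G$. Put $R=\beta H\setminus G$.

**Step 1: a group of infinite words.** Let $A_n$ be the free group on $e_0,\dots,e_{n-1}$, so that $\{1\}=A_0\subseteq A_1\subseteq\cdots$. Let $\kappa_n:A_{n+1}\to A_n$ be the homomorphism that fixes $A_n$ and sends $e_n$ to $1$. Write $|u|$ for the reduced length of a word $u$. Put
$$\Gamma_k=\Big\{w\in\prod_nA_n:\ \kappa_n(w_{n+1})=w_n\text{ and }|w_n|\le(n+2)^k\text{ for all }n\Big\},\qquad\Gamma=\bigcup_k\Gamma_k.$$
The sets $\Gamma_k$ increase with $k$ and are compact in the product of the discrete groups $A_n$. Their union $\Gamma$ is the subgroup of coherent sequences whose lengths grow at most polynomially. Define $\operatorname{supp}(w)=\{n:w_{n+1}\ne w_n\}$. This set depends continuously on $w$. We claim:

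> $(\dagger)$ If $w\in\Gamma$ and $\operatorname{supp}(w)\subseteq a\cup b$, then $w=uv$ for some $u,v\in\Gamma$ with $\operatorname{supp}(u)\subseteq a$ and $\operatorname{supp}(v)\subseteq b$.

Put $v_0=1$. Let $v_{n+1}=v_nw_n^{-1}w_{n+1}$ for $n\in b$, and $v_{n+1}=v_n$ otherwise. Then $\kappa_n(v_{n+1})=v_n$ and $|v_n|\le\sum_{i<n}(|w_i|+|w_{i+1}|)$. So $v\in\Gamma$, and $\operatorname{supp}(v)\subseteq b$.

Let $u=wv^{-1}$. For $n\in b$ we have $u_{n+1}=w_{n+1}w_{n+1}^{-1}w_nv_n^{-1}=u_n$. For $n\notin a\cup b$, neither $w$ nor $v$ changes at $n$. Hence $\operatorname{supp}(u)\subseteq a$, which proves $(\dagger)$.

**Step 2: evaluating the words.** We recursively choose $g_n\in G$, and put $r_0=h$ and $r_{n+1}=g_n^{-1}r_n$. Thus $g_0\cdots g_{n-1}r_n=h$. Substitution into words gives homomorphisms
$$\mu_n(w)=w_{n+1}(g_0,\dots,g_{n-1},r_n)\in H,\qquad\nu_n(w)=w_{n+1}(g_0,\dots,g_n)\in G.$$
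We require that for all $w\in\Gamma_n$,
$$d\big(\pi\mu_{n+1}(w),\pi\mu_n(w)\big)<2^{-n}\quad\text{and}\quad d\big(\pi\nu_n(w),\pi\mu_n(w)\big)<2^{-n}.\tag{6.1}$$

Suppose that $g_0,\dots,g_{n-1}$ have been chosen, so that $r_n$ and $\mu_n$ are defined. For $w\in\Gamma_n$, consider the continuous maps $H\to H$ given by
$$g\mapsto w_{n+2}(g_0,\dots,g_{n-1},g,g^{-1}r_n),\qquad g\mapsto w_{n+1}(g_0,\dots,g_{n-1},g).$$
Both take the value $\mu_n(w)$ at $g=r_n$; for the first map this uses $\kappa_{n+1}(w_{n+2})=w_{n+1}$. Only finitely many such maps occur as $w$ ranges over $\Gamma_n$. So (6.1) holds for every choice of $g_n$ in some neighbourhood of $r_n$. Since $G$ is dense in $H$, we can choose $g_n\in G$.

By (6.1), the limit $\varphi(w)=\lim_n\pi\mu_n(w)$ exists for every $w\in\Gamma$. The maps $\mu_n$ are locally constant and the convergence is uniform on each $\Gamma_k$. So $\varphi$ is continuous on each $\Gamma_k$. Put
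$$\Lambda=\{w\in\Gamma:\varphi(w)\in\pi(G)\}.$$
This set has three properties.

* *$\Lambda$ is a subgroup of $\Gamma$.* Since $\pi$ is perfect and $(\pi\mu_n(w))_n$ converges, the sequence $(\mu_n(w))_n$ lies in a compact subset of $H$. Let $\theta(w)$ be its limit along a fixed free ultrafilter on $\omega$. Then $\theta:\Gamma\to H$ is a homomorphism and $\pi\theta=\varphi$. Hence $\Lambda=\theta^{-1}(G)$.
* *$\Lambda$ contains every $w$ of finite support.* For such $w$, the sequence $(\nu_n(w))_n$ is eventually equal to some $g\in G$, and (6.1) gives $\varphi(w)=\pi(g)$.
* *$\Lambda\ne\Gamma$.* For the element $w$ given by $w_n=e_0\cdots e_{n-1}$, we have $\mu_n(w)=h$ for all $n$. So $\varphi(w)=\pi(h)\notin\pi(G)$.

**Step 3: the filter.** Let
$$\mathcal I=\{a\subseteq\omega:\text{every }w\in\Gamma\text{ with }\operatorname{supp}(w)\subseteq a\text{ belongs to }\Lambda\}.$$
By $(\dagger)$ and the three properties of $\Lambda$, this is an ideal that contains all finite sets and does not contain $\omega$. Let $\mathcal F$ be its dual filter, so that $\mathcal F^+=\mathcal P(\omega)\setminus\mathcal I$.

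For each $k$, the set
$$C_k=\{(x,w,a)\in H\times\Gamma_k\times\mathcal P(\omega):\pi(x)=\varphi(w),\ \operatorname{supp}(w)\subseteq a\}$$
is compact, being closed in the compact space $\pi^{-1}(\varphi(\Gamma_k))\times\Gamma_k\times\mathcal P(\omega)$. So $Z_k=C_k\cap(R\times\Gamma_k\times\mathcal P(\omega))$ is closed in $R\times\Gamma_k\times\mathcal P(\omega)$.

For $(x,w,a)\in C_k$ we have $x\in R$ if and only if $w\notin\Lambda$. Hence $\mathcal F^+$ is the union of the projections of the sets $Z_k$ to $\mathcal P(\omega)$. It remains to take for $L$ the topological sum of the compact spaces $\Gamma_k\times\mathcal P(\omega)$. ∎

**Proof of Theorem B.** We first recall the easy implications. The dual ideal of a filter $\mathcal F$ is a dense subgroup of $(\mathcal P(\omega),\triangle)$ with remainder $\mathcal F^+$. This remainder is not σ-compact, since otherwise the ideal and its coset $\mathcal F$ would be disjoint dense $G_\delta$ sets. This gives "if" in (a). It also gives "if" in (b), because $\mathcal U^+=\mathcal U$ for an ultrafilter $\mathcal U$, and all finite powers of a Menger filter are Menger [CRZ, Claim 5.5].

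Conversely, let $G$ have a Menger non-σ-compact remainder. Take $R$, $L$ and $\mathcal F$ from Proposition 6.1. Then $R\times L$ is Menger, and so is $\mathcal F^+$. This proves (a).

If $R^2$ is Menger, then so is $(\mathcal F^+)^2$, being a continuous image of a closed subspace of $R^2\times L^2$. We finish with the interval argument from [BTZ, Lemma 3.1]. The set
$$X=\{x\subseteq\omega:x\in\mathcal F^+\text{ and }\omega\setminus x\in\mathcal F^+\}$$
embeds as a closed subspace of $(\mathcal F^+)^2$, so it is Menger. For $x\in X$, let $f_x$ be the increasing enumeration of the infinite set of $m\ge1$ such that exactly one of $m-1$ and $m$ belongs to $x$. The map $x\mapsto f_x$ is continuous, so its image is not dominating. Choose $0=k_0<k_1<\cdots$ such that no $f_x$ eventually dominates $(k_n)$.

No $x\in X$ is a union of intervals $[k_n,k_{n+1})$, since this would give $f_x(n)\ge k_n$ for all $n$. Let $\psi:\omega\to\omega$ take the value $n$ on $[k_n,k_{n+1})$. Then for every $y\subseteq\omega$, either $\psi^{-1}(y)$ or its complement belongs to $\mathcal F$. Hence
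$$\mathcal U=\{y:\psi^{-1}(y)\in\mathcal F\}=\{y:\psi^{-1}(y)\in\mathcal F^+\}$$
is an ultrafilter. It is Menger, being the preimage of $\mathcal F^+$ under a continuous map $\mathcal P(\omega)\to\mathcal P(\omega)$. ∎

## 7. Consequences

**Corollary 7.1.** *Each of the following statements holds in the model of Theorem A and fails if $\mathfrak d=\mathfrak c$. So each is independent of ZFC.*

(i) *Every topological group with a Menger remainder is Čech-complete.*

(ii) *There is no filter $\mathcal F$ with $\mathcal F^+$ Menger; equivalently, there is no strong P-filter.*

(iii) *Every Menger P-filter is meager.*

(iv) *If $C_p(X)$ has a Menger remainder, then $X$ is countable and discrete.*

(v) *Every separable metrizable group whose hyperspace of nonempty compact subsets is hereditarily Baire is Polish.*

*Proof.* In the model, (i) is Theorem A(3), and (ii) follows from it by Theorem B(a). For (iii), apply Theorem A(1) with $Y=\mathcal F$. Statement (iv) follows from (i), because $C_p(X)$ is Čech-complete only when $X$ is countable and discrete [Ar, I.3.3]. Statement (v) follows from (i) and a theorem of Gartside, Medini and Zdomskyy: the hyperspace of a separable metrizable space is hereditarily Baire if and only if the space has a Menger remainder (see [Kr, Corollary 1.2]).

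If $\mathfrak d=\mathfrak c$, there is a Menger ultrafilter. It refutes (ii) and (iii), and its dual ideal refutes (i) and (v). It yields a counterexample to (iv) by [BH, Theorem 3.2]. ∎

In particular, Question 6.1 of [BTZ], on remainders of $C_p(X)$, is undecidable in ZFC. A consistent negative answer was given in [BH], and (iv) gives a consistent positive one.

Non-meager P-filters do exist in our model, by Lemma 2.2(b) applied to $[\omega]^\omega$. Thus their existence does not imply the existence of strong P-filters.

## References

[Ab] U. Abraham, *Proper forcing*, in: Handbook of Set Theory, Springer, 2010, 333–394.

[Ar] A. V. Arhangel'skii, *Topological Function Spaces*, Kluwer, 1992.

[AT] A. V. Arhangel'skii and M. Tkachenko, *Topological Groups and Related Structures*, Atlantis Press, 2008.

[BH] A. Bella and R. Hernández-Gutiérrez, *A non-discrete space $X$ with $C_p(X)$ Menger at infinity*, arXiv:1809.05508.

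[BTZ] A. Bella, S. Tokgöz and L. Zdomskyy, *Menger remainders of topological groups*, Arch. Math. Logic 55 (2016), 767–784; arXiv:1504.01626.

[Bl] A. Blass, *Combinatorial cardinal characteristics of the continuum*, in: Handbook of Set Theory, Springer, 2010, 395–489.

[Ca] R. M. Canjar, *Mathias forcing which does not add dominating reals*, Proc. Amer. Math. Soc. 104 (1988), 1239–1248.

[CRZ] D. Chodounský, D. Repovš and L. Zdomskyy, *Mathias forcing and combinatorial covering properties of filters*, J. Symb. Log. 80 (2015), 1398–1410.

[En] R. Engelking, *General Topology*, PWN, Warsaw, 1977.

[HI] M. Henriksen and J. R. Isbell, *Some properties of compactifications*, Duke Math. J. 25 (1958), 83–105.

[Kr] M. Krupski, *Games and hereditary Baireness in hyperspaces and spaces of probability measures*, arXiv:2004.02013.

[MRZ] G. Molica Bisci, D. D. Repovš and L. Zdomskyy, *Coideals as remainders of groups distinguishing between combinatorial covering properties*, arXiv:2205.00019.

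[Sc] C. Schlindwein, *Understanding preservation theorems, II*, arXiv:1001.0922.

[Sh] S. Shelah, *Proper and Improper Forcing*, 2nd ed., Springer, 1998.

[Sw] C. B. Switzer, *Selective independence and $h$-perfect tree forcing notions*, arXiv:2202.12046.

[Ta] M. Talagrand, *Compacts de fonctions mesurables et filtres non mesurables*, Studia Math. 67 (1980), 13–43.
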